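\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\op{D}^{\op{b}}(\op{coh}#1)}
\newcommand{\D}{\op{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
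\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\title[Derived equivalences of toric CY hypersurfaces]{The sharp range for derived equivalences of stacky toric Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One Laurent polynomial can define anti-canonical hypersurfaces in two complete toric varieties of dimension $n$. We determine the $n$ for which the two stacky hypersurfaces always have derived equivalent crepant partial resolutions. For $n\le 4$ they do, over any field and with no further hypothesis. For every $n\ge 5$ they need not, even if both toric varieties are smooth and Fano. This strengthens a theorem of Doran, Favero and Kelly in the first range and disproves it in the second. For projective toric stacks of any dimension, and also for complete intersections, we prove an equivalence without resolutions, assuming smoothness only along an explicit set of torus orbits.
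\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Calabi-Yau hypersurface can have several toric mirrors. Typically they are cut out by one Laurent polynomial in different compactifications of one torus, and homological mirror symmetry suggests that the derived category should not depend on the compactification. The following example shows what has to be compared.

\begin{example}\label{ex:main}
Let $n\ge4$, let $x_0,x_1,y_2,\dots,y_n$ be coordinates on $\PP^n$, and consider
\[
Z_1=\Big\{\sum_{i,j=0}^{2}x_0^ix_1^jf_{ij}(y)=0\Big\}\subset\PP^n,\qquad \deg f_{ij}=n+1-i-j.
\]
The complement of the line $L=\{y=0\}$ is also an open subset of the smooth toric Fano variety
\[
X_2=\PP(\cO\oplus\cO(1))\times_{\PP^{n-2}}\PP(\cO\oplus\cO(1)).
\]
For general forms $f_{ij}$, the closure of $Z_1\setminus L$ in $X_2$ is a smooth anti-canonical hypersurface $Z_2$. When $n=4$, the quintic $Z_1$ has a crepant resolution that is derived equivalent to $Z_2$. We will see that when $n\ge5$ no crepant partial resolution of $Z_1$ is derived equivalent to one of $Z_2$.
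\end{example}

To state the general problem, let $M$ and $N$ be dual lattices of rank $n$ and let $\kappa$ be a field. Fix a nonzero Laurent polynomial
\[
w=\sum_{m\in\Xi}c_m\chi^m\in\kappa[M],\qquad c_m\ne0,
\]
with Newton polytope $\Delta=\op{Conv}(\Xi)$, and put
\[
\Delta^\circ=\{v\in N_\R\mid\langle m,v\rangle\ge-1\text{ for all }m\in\Xi\}.
\]
We call a fan $\Sigma$ in $N_\R$ \newterm{admissible} if its ray generators $u_\rho$ lie in $\Delta^\circ$. In that case the polynomial
\begin{equation}\label{eq:w}
\sum_{m\in\Xi}c_m\prod_{\rho\in\Sigma(1)}x_\rho^{\langle m,u_\rho\rangle+1},
\end{equation}
which we also denote by $w$, defines an anti-canonical hypersurface $\cZ_{w,\Sigma}$ in the Cox stack $\cX_\Sigma$.

\begin{definition}
A \newterm{toric partial resolution} of $\cZ_{w,\Sigma}$ is a stack $\cZ_{w,\widetilde\Sigma}$, where $\widetilde\Sigma$ is an admissible simplicial refinement of $\Sigma$.
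\end{definition}

These partial resolutions are crepant, since the hypersurface remains anti-canonical. If $0$ is an interior point of $\Delta$, no variable divides \eqref{eq:w}, so they all compactify the same hypersurface in the torus. Otherwise they may contain toric divisors as components.

The main theorem of Doran, Favero and Kelly \cite[Theorems 1.4 and 2.7]{DFK} asserts that $\cZ_{w,\Sigma_1}$ and $\cZ_{w,\Sigma_2}$ have derived equivalent partial resolutions. It assumes that $\op{char}\kappa=0$, that both toric varieties are projective, that $w$ is irreducible, and that $\Xi$ lies in a ``good'' set of common anti-canonical monomials, such as the set of lattice points of a reflexive polytope. The partial resolutions constructed there are toric in the sense above. Some condition such as crepancy is essential to the statement, as any two birational varieties have a common resolution. We find the exact range in which this statement holds, and in that range we remove all four assumptions.

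\begin{theorem}[Theorems~\ref{thm:low} and~\ref{thm:counter}]\label{thm:A}\
\begin{enumerate}
\item Let $n\le4$, let $\kappa$ be any field, let $w$ be any nonzero Laurent polynomial, and let $\Sigma_1,\Sigma_2$ be complete admissible fans. There are toric partial resolutions with
\[
\dbcoh{\cZ_{w,\widetilde\Sigma_1}}\cong\dbcoh{\cZ_{w,\widetilde\Sigma_2}}.
\]
The fans $\widetilde\Sigma_i$ depend only on $\Sigma_1$, $\Sigma_2$ and $\Delta$.
\item Let $n\ge5$ and let $\kappa$ be algebraically closed of characteristic $0$. The general hypersurfaces $Z_1,Z_2$ of Example~\ref{ex:main} satisfy the hypotheses of \cite[Theorem 2.7]{DFK}. They have no derived equivalent crepant partial resolutions, toric or otherwise.
\end{enumerate}
\end{theorem}

Thus an extra hypothesis is needed in higher dimensions. It is enough to control the singularities along a few orbits, and then no resolution is required.

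\begin{theorem}[see Theorem~\ref{thm:all}]\label{thm:B}
Let $\kappa$ be algebraically closed of characteristic $0$ and let $n$ be arbitrary. Suppose that $w$ is not a monomial and that $\Sigma_1,\Sigma_2$ are projective simplicial admissible fans. Let $\nabla$ be the convex hull of the ray generators of both fans. Assume, for $i=1,2$, that each cone of $\Sigma_i$ whose orbit meets the singular locus of $\cZ_{w,\Sigma_i}$ either belongs to both fans or has all its generators on one facet of $\nabla$. Then
\[
\dbcoh{\cZ_{w,\Sigma_1}}\cong\dbcoh{\cZ_{w,\Sigma_2}}.
\]
\end{theorem}

We prove this for Calabi-Yau complete intersections of any codimension. Two extreme cases were known. The first is the case of nef anti-canonical classes with the same polytope. It follows from variation of GIT \cite{Kaw05,HW,BFK,HL,FK17}; see also \cite{BP} and \cite[Theorem 2.3]{DFK}. The second is the case in which both stacks are smooth. It is treated in \cite{FK19} for Berglund-H\"ubsch-Krawitz mirrors, in \cite[Corollary 2.10]{DFK} for good linear systems, and by Kelly and Malter \cite{KM} for complete intersections under an assumption on the associated cones. Kelly and Malter also obtain a crepant categorical resolution when only one side is smooth. Our proof of Theorem~\ref{thm:B} uses the partial compactifications of these papers and adapts the indecomposability argument of \cite{KM}. The new step is to apply it to perfect complexes, which allows both sides to be singular.

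Theorem~\ref{thm:A}(1) is proved differently. For terminal threefolds in characteristic $0$, flops are known to give derived equivalences \cite{Bri,Chen,VdB,AC}. Our hypersurfaces may be non-normal, reducible, non-reduced or non-projective, so we construct the flops directly. For a general $w$ with reflexive Newton polytope of dimension four, Fredrickson \cite{Fre2} proved that all fans using every lattice point of $\Delta^\circ$ give smooth hypersurfaces, and MacFadden and Sheridan \cite{MS} showed that the projective ones are related by flops. Subsection~\ref{sec:base} extends their analysis of such fans to arbitrary $w$. Part (2) rests on a flop from a smooth variety to a singular one. The existence of such flops is classical \cite{Mat}, as is their effect on derived categories \cite{Kaw02}.

We do not know whether projectivity can be removed from Theorem~\ref{thm:B} for $n\ge5$, even when both hypersurfaces are smooth.

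Section~\ref{sec:low} proves Theorem~\ref{thm:A}(1), and Section~\ref{sec:all} proves Theorem~\ref{thm:B}. Section~\ref{sec:ex} contains the counterexample and the consequences for mirror constructions.

\section{Derived Equivalences of Hypersurfaces of Dimension at Most Three}\label{sec:low}

\subsection{Background}
In this section $\kappa$ is any field. Let $\Psi$ be a simplicial fan with ray generators $u_1,\dots,u_k$. Append lattice vectors $u_{k+1},\dots,u_l$ so that the list spans $N_\R$. Let $G$ be the kernel of the resulting map $\gm^l\to N\otimes\gm$, and let $U\subset\A^l$ consist of the points whose vanishing coordinates index the generators of a cone of $\Psi$. The Cox stack $\cX_\Psi=[U/G]$ does not depend on the appended vectors, and subfans give open substacks. The construction makes sense for non-primitive generators too. We will need this once; elsewhere generators are primitive.

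We write $\D(\cY)$ for the dg derived category of quasi-coherent sheaves on a stack $\cY$. For the quotient of a quasi-affine scheme of finite type by a diagonalizable group, it is compactly generated by the line bundles $\cO(\chi)$ associated to characters, and its compact objects are the perfect complexes. The following standard fact lets us work with $\D$ throughout.

\begin{lemma}\label{lem:bounded}
Let $\cZ_1,\cZ_2$ be closed substacks of the Cox stacks of complete simplicial fans. Any $\kappa$-linear equivalence $\D(\cZ_1)\cong\D(\cZ_2)$ restricts to an equivalence $\dbcoh{\cZ_1}\cong\dbcoh{\cZ_2}$.
\end{lemma}

\begin{proof}
We show that $F\in\D(\cZ_i)$ is bounded and coherent if and only if $\bigoplus_k\op{Hom}(E,F[k])$ is finite dimensional for every compact $E$. Necessity follows from properness. For sufficiency, push $F$ forward to the Cox stack. By the syzygy theorem, the diagonal of that stack has a finite resolution by finite sums of line bundles $\cO(\chi)\boxtimes\cO(\chi')$. Hence $F$ is built by finitely many cones from the bounded coherent complexes $R\Gamma(F\otimes\cO(\chi))\otimes\cO(\chi')$.
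\end{proof}

If $\cY$ and $\cY'$ share an open substack $\cU$, we say that they are \newterm{equivalent relative to} $\cU$, and write $\cY\sim_\cU\cY'$, when there is a dg equivalence $\D(\cY)\cong\D(\cY')$ commuting with restriction to $\cU$. This relation is transitive and survives shrinking $\cU$. Suppose that $\cY=\cY_1\cup\cV$ and $\cY'=\cY_1'\cup\cV$ are open covers with $\cY_1\cap\cV=\cY_1'\cap\cV=\cU$. Zariski descent gives $\D(\cY)=\D(\cY_1)\times_{\D(\cU)}\D(\cV)$, and likewise for $\cY'$. Therefore
\begin{equation}\label{eq:glue}
\cY_1\sim_\cU\cY_1'\quad\Longrightarrow\quad\cY\sim_\cV\cY'.
\end{equation}

All equivalences in this section come from the following form of the window argument; compare \cite{Kaw02,Seg}.

\begin{lemma}\label{lem:window}
Let a one-dimensional diagonalizable group $H$ act on a finitely generated $\kappa$-algebra $A$, and measure weights by a nontrivial cocharacter of $H$. Let $a=(a_1,a_2)$ be semi-invariants of positive weights with sum $\eta$, and let $b=(b_1,b_2)$ be semi-invariants of negative weights with sum $-\eta$. Assume that:
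\begin{itemize}
\item the Koszul complexes of $a$ and $b$ resolve $A/(a)$ and $A/(b)$;
\item $A/(a)$ has no positive weights and $A/(b)$ has no negative weights.
\end{itemize}
Let $\cY_a,\cY_b\subset[\op{Spec}A/H]$ be the complements of the zero loci of $a$ and $b$. Then $\cY_a$ and $\cY_b$ are equivalent relative to their intersection.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the $\cO(\chi)$ over the finitely many characters with weight in $[0,\eta)$, and let $\Lambda$ be its endomorphism algebra on $[\op{Spec}A/H]$. The local cohomology of $A$ along $(a)$ is filtered by the modules $(A/(a))\,a_1^{-i}a_2^{-j}$ with $i,j\ge1$. Its weights are thus at most $-\eta$. In the same way, the local cohomology along $(b)$ has weights at least $\eta$. It follows that $R\op{End}(T)=\Lambda$ on both $\cY_a$ and $\cY_b$.

The twists of the Koszul complex of $a$ are exact on $\cY_a$. By induction on the weight, upwards and downwards, they show that $T$ generates every $\cO(\chi)$ there. The same holds on $\cY_b$. So $-\otimes^L_\Lambda T$ identifies $\D(\Lambda)$ with both categories, compatibly with restriction to $\cY_a\cap\cY_b$.
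\end{proof}

Suppose that four generators $u_1,\dots,u_4$ of a simplicial fan $\Psi$ span a three-dimensional space and satisfy
\begin{equation}\label{eq:quad}
\alpha_1u_1+\alpha_2u_2=\alpha_3u_3+\alpha_4u_4,\qquad\alpha_j\in\Z_{>0},\quad\alpha_1+\alpha_2=\alpha_3+\alpha_4.
\end{equation}
Suppose also that the maximal cones containing $u_1$ and $u_2$ are $\op{Cone}(u_1,u_2,u_j)+\lambda$ for $j=3,4$, where $\lambda$ is a cone spanned by other generators. Replacing these two cones by $\op{Cone}(u_j,u_3,u_4)+\lambda$ for $j=1,2$ gives a fan $\Psi'$. We call this a \newterm{diagonal flip}.

\begin{lemma}\label{lem:flip}
Let $\Psi,\Psi'$ differ by a diagonal flip, and let $f\in\kappa[M]$ be regular on their Cox stacks. After restriction to $\{f\ne0\}$, the following pairs are equivalent relative to their part in $\cX_{\Psi\cap\Psi'}$:
\begin{enumerate}
\item $\cX_\Psi$ and $\cX_{\Psi'}$, where the generators need not be primitive;
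\item $\cZ_{w,\Psi}$ and $\cZ_{w,\Psi'}$, provided that $\Psi$ is admissible and some $m\in\Xi$ equals $-1$ on $u_1,\dots,u_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:glue} we may assume that each fan consists of the two cones in question and their faces. Present both stacks using the same $n+1$ vectors. The group is then one-dimensional, with weights $\alpha_1,\alpha_2,-\alpha_3,-\alpha_4,0,\dots,0$. Let $A_0$ be the polynomial ring with $f$ and the appended variables inverted. Apply Lemma~\ref{lem:window} with $a=(x_1,x_2)$ and $b=(x_3,x_4)$, to $A=A_0$ in case (1) and to $A=A_0/(w)$ in case (2). In the second case $w$ has a term involving none of $x_1,\dots,x_4$. It is therefore a nonzerodivisor modulo $a$ and modulo $b$, which gives the condition on Koszul complexes.
\end{proof}

We have two ways of producing flips. The first is Lawson's algorithm \cite{Law} in its constrained form \cite{LL}.

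\begin{lemma}\label{lem:plane}
Two finite simplicial complexes in a plane with the same support and the same vertices are connected by moves that exchange the diagonal of a strictly convex quadrilateral formed by two triangles.
\end{lemma}

\begin{proof}
Give each vertex $v$ a generic height close to $|v|^2$, and interpolate linearly on simplices. Suppose that the resulting function is not convex across an edge between two triangles. Since $|v|^2$ is strictly convex, the two triangles form a strictly convex quadrilateral. Exchanging its diagonal lowers the function. After finitely many moves, our complexes therefore give functions $\phi,\phi'$ that are convex across all such edges. Then $\phi$ is convex on each triangle of the second complex and agrees with $\phi'$ at its vertices, so $\phi\le\phi'$ on it. By symmetry $\phi=\phi'$ on the union of the triangles. As the heights are generic, the complexes coincide.
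\end{proof}

The second is the secondary fan; see \cite[Chapter 5]{DRS} and \cite[Chapters 14--15]{CLS}. Given heights $\omega$ on a finite set of vectors, a linearly independent subset is a cell of the regular subdivision exactly when some linear function equals $\omega$ on that subset and is less than $\omega$ on the other vectors. This condition on $\omega$ is open and convex. Following a generic segment of heights, we obtain:

\begin{lemma}\label{lem:segment}
Two regular triangulations of a vector configuration are joined by a chain of regular triangulations, all containing every cone common to the two, in which consecutive members belong to adjacent chambers of the secondary fan. \qed
\end{lemma}

Triangulations in adjacent chambers differ by a bistellar flip. This means that there is a circuit $J=J_+\sqcup J_-$, partitioned by the signs in its linear relation, and that the maximal cones $\op{Cone}(J\setminus\{u\})+\lambda$ with $u\in J_-$ are replaced by those with $u\in J_+$. Here $\lambda$ runs over a set of cones independent of $u$.

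\subsection{Subdivisions and resolutions}
For the rest of this section $n\le4$. Define
\[
h(v)=\max\Big(0,\ \max_{m\in\Xi}-\langle m,v\rangle\Big),\qquad R=\{v\in N_\R\mid h(v)=0\}.
\]
The function $h$ is convex, positively homogeneous and integral on $N$, and $\Delta^\circ=\{h\le1\}$. Each generator of an admissible fan has $h=0$ or $h=1$. We call a ray \newterm{null} if it lies in $R$, and a cone \newterm{positive} if it has no null ray. If $0$ is interior to $\Delta$, then $R=\{0\}$ and all cones are positive.

For a complete simplicial admissible fan $\Sigma$, let $g_\Sigma$ be the function that is linear on its cones and equals $h$ on its rays. Convexity of $h$ gives $h\le g_\Sigma$.

\begin{definition}
A complete simplicial admissible fan $\Sigma$ is \newterm{saturated} if
\begin{itemize}
\item[(S1)] $g_\Sigma=h$ on $\Delta^\circ\cap N$, and
\item[(S2)] every nonzero point of $\Delta^\circ\cap N$ lying in a positive cone is a ray generator.
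\end{itemize}
Two such fans are \newterm{matched} if they have the same cones with at least two null rays, and the same cones of dimension at most two with a null ray.
\end{definition}

Under (S1), the rational cones with union $\{g_\Sigma=0\}$ contain the same lattice points as $R$. So $R$ is the union of the cones spanned by null rays. Also, passing to an admissible simplicial refinement does not change $g_\Sigma$, and hence preserves (S1).

\begin{proposition}\label{prop:resolve}
Any two complete admissible fans $\Sigma_1,\Sigma_2$ have matched saturated refinements. These can be chosen to depend only on $\Sigma_1$, $\Sigma_2$ and $\Delta$.
\end{proposition}

\begin{proof}
We refine in four steps and keep the names $\Sigma_i$. The polynomial enters only through $h$.

\emph{Step 1: condition (S1).} For $\sigma\in\Sigma_i$, let $K_\sigma\subset N_\R\times\R$ be the cone generated by the lattice points $(v,t)$ with $v\in\sigma$ and $h(v)\le t\le1$. It is finitely generated, by Gordan's lemma for the cone $\{v\in\sigma,\ t\ge h(v)\}$. It contains $(0,1)$ and projects onto $\sigma$. Thus it is the epigraph of a convex piecewise linear function on $\sigma$, and this function equals $h$ on $\sigma\cap\Delta^\circ\cap N$. The lower faces of $K_\sigma$ subdivide $\sigma$, with rays generated by points of $\Delta^\circ\cap N$. These subdivisions agree on common faces. Triangulating without new rays \cite[Proposition 11.1.7]{CLS} gives a fan satisfying (S1).

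Next choose a common simplicial refinement $\Theta$ of the two fans induced on $R$. Each cone of $\Sigma_i$ is a sum $\theta+\tau$ with $\theta\subset R$ and $\tau$ positive. Subdivide it by subdividing $\theta$ according to $\Theta$. Now both fans contain $\Theta$, and this will remain so.

\emph{Step 2: cones with at least two null rays.} For $0\ne\theta\in\Theta$, the cones of $\Sigma_i$ containing $\theta$ project to a complete fan $\Sigma_i/\theta$ in $N_\R/\op{span}\theta$. Its \newterm{positive part} consists of the images of the positive cones $\tau$ with $\theta+\tau\in\Sigma_i$. Let $A_i(\theta)$ be the finite set of lattice points in the images of the corresponding simplices $\tau\cap\{g_{\Sigma_i}=1\}$.

Lift $\bar v\in A_i(\theta)$ to $N$ and add a large multiple of the sum of the generators of $\theta$. The resulting point $v$ has $g_{\Sigma_i}(v)=1$. Hence $v\in\Delta^\circ$, and $h(v)=1$ by (S1). In each of the two fans, the smallest cone containing $v$ contains $\theta$. Star subdivide \emph{both} fans at $v$. This star subdivides both quotient fans at $\bar v$, and in both fans the ray through $\bar v$ is now the image of $\theta+\R_{\ge0}v$. To \newterm{treat} $\theta$ is to do this successively for all points of $A_1(\theta)\cup A_2(\theta)$.

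Treat every $\theta$ of dimension at least two. Afterwards the two quotient fans have the same rays, with the same lifts. A complete fan of dimension at most two is determined by its rays, so $\Sigma_1$ and $\Sigma_2$ have the same cones containing $\theta$. This remains true when both fans are star subdivided at the same point.

\emph{Step 3: cones with one null ray.} Now treat the rays $r\in\Theta$ one at a time. The positive parts of $\Sigma_1/r$ and $\Sigma_2/r$ have the same support, because the remaining cones agree by Step 2. Treating $r$ does not change this support. Afterwards the following holds for each $r+\tau\in\Sigma_i$ with $\tau$ positive:
\begin{itemize}
\item[$(*)$] either $r+\tau$ belongs to both fans, or $\dim\tau\ge2$ and the only nonzero points of $\tau\cap\Delta^\circ\cap N$ are the generators of $\tau$.
\end{itemize}
Indeed, the two-dimensional cones containing $r$ now agree. A nonzero point of $\tau\cap\Delta^\circ\cap N$ maps into the original set $A_i(r)$, hence to a ray of the new quotient fan, and so it is a generator of $\tau$.

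Treating another ray $r'$ later only subdivides cones containing $r'$. Those that also contain $r$ belong to both fans. So $(*)$ persists.

\emph{Step 4: condition (S2).} Fix a total order on $N$. In this order, star subdivide each fan at the finitely many nonzero points of $\Delta^\circ\cap N$ in its positive cones. The union of the positive cones does not change, so (S2) holds. A cone common to both fans is subdivided in the same way in both. By Step 2 and $(*)$, any other cone with a null ray is not subdivided. The resulting fans are therefore matched.
\end{proof}

\subsection{Flops in the base locus}\label{sec:base}
Let $\Sigma$ be saturated and write $g=g_\Sigma$. We will use two observations repeatedly. First, (S1) and the integrality of $h$ give
\begin{equation}\label{eq:two}
v\in N,\ h(v)<g(v)\quad\Longrightarrow\quad 2\le h(v)<g(v).
\end{equation}
Second, if $g$ is linear on a convex cone, then $h-g$ is convex and nonpositive there. So either $h=g$ on the whole cone, or $h<g$ on its relative interior. A cone of $\Sigma$ of the latter kind will be called a \newterm{base cone}.

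\begin{lemma}\label{lem:base}
A base cone has at least three non-null rays and is unimodular.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{eq:two} to the sum of the generators. In particular a base cone $\sigma$ has at most one null ray.

Suppose that $\sigma$ is not unimodular. Then some nonzero face $\sigma'$, with generators $u_j$, contains a lattice point $v=\sum t_ju_j$ with all $0<t_j<1$. Let $s$ be the number of non-null rays of $\sigma'$. Generators are primitive, so $\dim\sigma'\ge2$ and $s\ge1$. Replacing all $t_j$ by $1-t_j$ if necessary, we have $0<g(v)\le s/2\le2$. By \eqref{eq:two}, $g(v)=h(v)$. Hence $g(v)$ is an integer and $\sigma'\ne\sigma$. It follows that $g(v)=1$ and $2\le s\le3$.

By (S2), the cone $\sigma'$ has a null ray. It is thus a facet of $\sigma$. Adding the remaining generator of $\sigma$ to $v$ gives a lattice point in the relative interior of $\sigma$ with $g=2$. This contradicts \eqref{eq:two}.
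\end{proof}

\begin{proposition}\label{prop:convex}
For every saturated fan $\Sigma$ there is a saturated fan $\Sigma'$ such that $g_{\Sigma'}$ is convex, the cones with a null ray are the same in $\Sigma$ and $\Sigma'$, and $\D(\cZ_{w,\Sigma})\cong\D(\cZ_{w,\Sigma'})$.
\end{proposition}

\begin{proof}
Suppose that $g$ fails to be convex across a wall $\tau$. If $h(v)=g(v)$ for some $v$ in the relative interior of $\tau$, then
\[
g(v+y)+g(v-y)\ge h(v+y)+h(v-y)\ge2g(v)
\]
for all $y$, which is a contradiction. So $\tau$ and its two adjacent cones are base cones. By Lemma~\ref{lem:base} we have $n=4$ and $\tau=\op{Cone}(u_1,u_2,u_3)$ with $h(u_j)=1$. Moreover, the other generators $u_4,u_5$ of the adjacent cones satisfy
\[
u_4+u_5=\beta_1u_1+\beta_2u_2+\beta_3u_3,\qquad\beta_j\in\Z,\qquad h(u_4)+h(u_5)<\beta_1+\beta_2+\beta_3.
\]

Consider $v=\sum_{\beta_j>0}\beta_ju_j=u_4+u_5+\sum_{\beta_j\le0}|\beta_j|u_j$. The last inequality and the subadditivity of $h$ give $h(v)<g(v)$. There is no base cone of dimension at most two, so all $\beta_j$ are positive.

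By \eqref{eq:two} we have $h(u_1+u_2+u_3)=2$. After renumbering, some $m\in\Xi$ therefore takes the values $-1,-1,0$ on $u_1,u_2,u_3$. Then
\[
2\le\beta_1+\beta_2=-\langle m,u_4+u_5\rangle\le h(u_4)+h(u_5)\le2.
\]
Equality holds throughout. So $m$ equals $-1$ on $u_4$ and $u_5$, neither of these spans a null ray, and
\[
u_4+u_5=u_1+u_2+du_3\qquad\text{for some }d\ge1.
\]

Replace the two cones adjacent to $\tau$ by the three cones $\op{Cone}(u_j,u_k,u_4,u_5)$ with $1\le j<k\le3$, and call the new fan $\Sigma^+$. The rays, the cones with a null ray, and the union of the positive cones are unchanged. Since $g$ is concave on $\op{Cone}(u_1,\dots,u_5)$, we have $h\le g_{\Sigma^+}\le g$. Thus $\Sigma^+$ is saturated. The second inequality is strict at $u_4+u_5$, and there are finitely many fans on the given rays. So after finitely many such replacements the function is convex.

It remains to compare $\cZ_{w,\Sigma}$ and $\cZ_{w,\Sigma^+}$. Over $\op{Cone}(u_1,\dots,u_5)$, the two Cox stacks are the open substacks $\{(x_4,x_5)\ne0\}$ and $\{(x_1,x_2,x_3)\ne0\}$ of $[\A^5/\gm]$, where the weights are $(-1,-1,-d,1,1)$. The exponent $m$ contributes the term $c_mx_3$ to $w$. Hence $w$ has weight $-d$ and
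\[
w\equiv x_3e\pmod{(x_1,x_2)},
\]
where $e\in\kappa[x_3,x_4,x_5]$ is invariant and $e(0)=c_m\ne0$. Put
\[
A=\kappa[x_1,\dots,x_5,e^{-1}]/(w),\qquad a=(x_4,x_5),\qquad b=(x_1,x_2).
\]
The polynomial $w$ is nonzero modulo $a$ and modulo $b$, and $x_3\in(b)$ in $A$. So Lemma~\ref{lem:window} applies with $\eta=2$. The stacks $\cY_a$ and $\cY_b$ are open in $\cZ_{w,\Sigma}$ and $\cZ_{w,\Sigma^+}$. They contain all points outside $\cZ_{w,\Sigma\cap\Sigma^+}$, because $e=c_m$ on $\{x_1=x_2=x_3=0\}$ and on $\{x_4=x_5=0\}$. We conclude by \eqref{eq:glue}.
\end{proof}

\subsection{The convex case}

\begin{proposition}\label{prop:compare}
Let $\Sigma_1,\Sigma_2$ be matched saturated fans such that $g_{\Sigma_1}$ and $g_{\Sigma_2}$ are convex. Then $\D(\cZ_{w,\Sigma_1})\cong\D(\cZ_{w,\Sigma_2})$.
\end{proposition}

\begin{proof}
By (S1) the two functions agree on the rays of both fans. By convexity each is at most the other. Call the common function $g$. Its domains of linearity and their faces form the normal fan $\Gamma$ of the rational polytope $\{m\in M_\R\mid m\ge-g\}$. The cones of $\Gamma$ may share a linear subspace, as in \cite[\S6.2]{CLS}. Both $\Sigma_i$ refine $\Gamma$, so both stacks $\cZ_i=\cZ_{w,\Sigma_i}$ map to the toric variety $X_\Gamma$. We will show that they differ only over finitely many points of $X_\Gamma$, and then deal with these points separately.

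We begin with two facts about a cone $\gamma\in\Gamma$.

(a) \emph{If $\dim\gamma\le2$, then $\Sigma_1|_\gamma=\Sigma_2|_\gamma$. If $\dim\gamma=3$, the two restrictions are connected by diagonal flips of positive cones.} Indeed, the cones in $\gamma$ containing a null ray $r$ project to a fan of dimension at most two modulo $r$. Such a fan is determined by its support and its rays. As $\Sigma_1$ and $\Sigma_2$ are matched, their restrictions have the same cones with a null ray. Their positive cones then have the same union and, by (S2), the same rays. This settles the case $\dim\gamma\le2$. If $\dim\gamma=3$, intersect with $\{g=1\}$ and apply Lemma~\ref{lem:plane}.

(b) \emph{If $h\not\equiv g$ on $\gamma$, no cone spanned by at most two points of $\gamma\cap\Delta^\circ\cap N$ meets the relative interior of $\gamma$.} Otherwise the sum of these points would contradict \eqref{eq:two}. In particular, if also $\dim\gamma=3$, then $\gamma$ is a cone of both fans.

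Now suppose that $n=4$, $\dim\gamma=3$ and $h=g\not\equiv0$ on $\gamma$. The set $\Xi_\gamma=\{m\in\Xi\mid m=-g\text{ on }\gamma\}$ is nonempty. The corresponding terms of $w$, divided by one of them, form a nonzero Laurent polynomial on the one-dimensional orbit of $\gamma$. Let $S\subset X_\Gamma$ be the finite set consisting of the zeros of all these polynomials and all torus fixed points. For $n\le3$, let $S$ be the set of torus fixed points.

If a positive cone in such a $\gamma$ meets its relative interior, then the terms of \eqref{eq:w} that survive on the orbit of this cone are those indexed by $\Xi_\gamma$. So the part of the hypersurface in that orbit lies over $S$. The same is true for any cone meeting the interior of a maximal cone of $\Gamma$. These remarks apply to the $\Sigma_i$ and to all the intermediate fans below. Together with (a) and (b), they show that $\cZ_1$ and $\cZ_2$ coincide over $X_\Gamma\setminus S$.

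Let $x\in S$ lie in the orbit of $\gamma$. In the affine chart $U_\gamma\subset X_\Gamma$, choose an open set $B=\{f\ne0\}$ with $B\cap S=\{x\}$. We claim that, after possibly shrinking $B$,
\begin{equation}\label{eq:local}
\cZ_1|_B\text{ and }\cZ_2|_B\text{ are equivalent relative to the preimage of }B\setminus\{x\}.
\end{equation}
This proves the proposition: we replace $\cZ_1|_B$ by $\cZ_2|_B$ for one point $x$ at a time and apply \eqref{eq:glue} at each step. The claim is trivial if $\Sigma_1|_\gamma=\Sigma_2|_\gamma$, which leaves three cases.

\emph{Case 1: $\dim\gamma=3$ and $h=g\not\equiv0$ on $\gamma$.} Some $m\in\Xi$ equals $-g$ on $\gamma$. So Lemma~\ref{lem:flip}(2) applies to each flip in (a). These flips only change positive cones that meet the relative interior of $\gamma$, and \eqref{eq:local} follows.

\emph{Case 2: $\dim\gamma=4$ and $h\not\equiv g$ on $\gamma$.} By (b), all rays in $\gamma$ lie in its boundary. By (a), they are the same for the two fans.

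The cones in $\gamma$ with a null ray also agree. To see this, let $\sigma$ be a maximal cone of $\Sigma_1|_\gamma$ containing a null ray $r$. By Lemma~\ref{lem:base}, its facets through $r$ are not base cones, so they lie in $\partial\gamma$. Thus $\sigma$ is the only maximal cone of $\Sigma_1|_\gamma$ containing $r$. Since the fans have the same two-dimensional cones through $r$, it is also the only one for $\Sigma_2|_\gamma$.

Next, both restrictions are regular. If $\tau$ is a wall of $\Sigma_i|_\gamma$ meeting the interior of $\gamma$, its proper faces lie in $\partial\gamma$ by (b). Hence $\tau=\gamma\cap\{\ell_\tau=0\}$ for a linear form $\ell_\tau$. The domains of linearity of the convex function $\sum_\tau|\ell_\tau|$ on $\gamma$ are then exactly the maximal cones of $\Sigma_i|_\gamma$.

Take the chain given by Lemma~\ref{lem:segment}, and let $J=J_+\sqcup J_-$ be the circuit of one of its flips. All rays occur throughout the chain, so $|J_\pm|\ge2$. The cones around each null ray occur throughout as well, so $g=1$ on $J$. As $|J|\le5$, one of $J_\pm$ has two elements. By (b) these lie in a proper face $\gamma'$ of $\gamma$, and the linear relation then forces $J\subset\gamma'$. So $|J|=4$ and $\dim\gamma'=3$. The relation has the form \eqref{eq:quad}, because $g$ is linear on $\gamma$. Each three-dimensional cone in $\gamma'$ lies in only one maximal cone in $\gamma$, so the flip is a diagonal flip.

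The face $\gamma'$ contains four rays of the fans, so $h=g$ on $\gamma'$ by (b). Any $m\in\Xi_{\gamma'}$ now lets us apply Lemma~\ref{lem:flip}(2). The cones that change are positive and meet the relative interior of $\gamma'$ or of $\gamma$. This proves \eqref{eq:local}.

\emph{Case 3: $\dim\gamma=4$ and $h=g\not\equiv0$ on $\gamma$.} Here $g=-m$ on $\gamma$ for some $m\in\Xi$. The function $w/\chi^m$ is regular on $U_\gamma$ and nonzero at the fixed point $x$. Shrink $B$ so that it is a unit. The monomial of \eqref{eq:w} indexed by $m$ is, on this chart, the product of the variables of the null rays. Thus $\cZ_i|_B$ is the union of the toric divisors of the null rays $r\subset\gamma$.

Let $\cD_{i,r}$ be the divisor of $r$ with the other such divisors removed. These are disjoint open substacks of $\cZ_i|_B$. The stack $\cD_{i,r}$ is the locus $\{f\ne0\}$ in a Cox stack for the lattice $N/\Z u_r$, with possibly non-primitive generators. Its fan consists of the images of the positive cones $\tau\subset\gamma$ with $r+\tau\in\Sigma_i$. This is the fan over a simplicial complex $Q_{i,r}$ in the plane $\{m=-1\}$. Since the fans are matched, $Q_{1,r}$ and $Q_{2,r}$ have the same support and the same vertices, with the same lifts to $N$. By Lemma~\ref{lem:plane} they are connected by diagonal flips.

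Call a cell \newterm{inner} if it is a triangle or an edge lying in two triangles. Flips preserve the set of cells that are not inner. Removing the orbits of the inner cells, for all $r$, therefore leaves the same open substack $\cV$ of $\cZ_1|_B$ and of $\cZ_2|_B$. The removed orbits lie over $x$. By Lemma~\ref{lem:flip}(1), the stacks $\cD_{1,r}$ and $\cD_{2,r}$ are equivalent relative to their intersection with $\cV$. Now \eqref{eq:glue} gives \eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:low}
Let $n\le4$, let $w$ be a nonzero Laurent polynomial over any field, and let $\Sigma_1,\Sigma_2$ be complete admissible fans. There are admissible simplicial refinements $\widetilde\Sigma_i$ of $\Sigma_i$, depending only on $\Sigma_1$, $\Sigma_2$ and $\Delta$, such that
\[
\dbcoh{\cZ_{w,\widetilde\Sigma_1}}\cong\dbcoh{\cZ_{w,\widetilde\Sigma_2}}.
\]
If $0$ is interior to $\Delta$, one may take any simplicial refinements whose ray generators are all the nonzero lattice points of $\Delta^\circ$.
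\end{theorem}

\begin{proof}
Choose matched saturated refinements by Proposition~\ref{prop:resolve}. The refinements in the last sentence are saturated, and they are matched because $R=\{0\}$. Proposition~\ref{prop:convex} replaces the two fans by matched saturated fans with convex functions $g$, without changing the categories $\D$. Apply Proposition~\ref{prop:compare} and then Lemma~\ref{lem:bounded}.
\end{proof}

\section{Derived Equivalences without Resolutions}\label{sec:all}

From now on $\kappa$ is algebraically closed of characteristic $0$ and $n$ is arbitrary.

\subsection{Complete intersections and Landau-Ginzburg models}
Let $\Sigma_1,\Sigma_2$ be simplicial fans of projective toric varieties, and let $w_1,\dots,w_c\in\kappa[M]$. For each ray $\rho\in\Sigma_1(1)\cup\Sigma_2(1)$, fix integers $a_{1\rho},\dots,a_{c\rho}$ such that
\[
\sum_ja_{j\rho}=1,\qquad\langle m,u_\rho\rangle+a_{j\rho}\ge0\quad\text{for every exponent $m$ of }w_j.
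\]
On each $\cX_{\Sigma_i}$, the polynomial $w_j$ is then a section of $D_j=\sum_\rho a_{j\rho}D_\rho$, and $\sum_jD_j$ is anti-canonical. Let $\cZ_i\subset\cX_{\Sigma_i}$ be the common zero locus. We assume that it has codimension $c$.

\begin{definition}
A cone $\sigma$ of either fan is \newterm{flat} if for each $j$ there is $m_j\in M_\Q$ such that $\langle m_j,u_\rho\rangle+a_{j\rho}\ge0$ for all rays $\rho$ of both fans, with equality for the rays of $\sigma$.
\end{definition}

For $c=1$ this says that the generators of $\sigma$ lie on a facet of the polytope $\nabla$ in Theorem~\ref{thm:B}.

Let $\nu\subset N\oplus\Z^c$ consist of the standard basis $e_1,\dots,e_c$ of $\Z^c$ and the vectors $\bar u_\rho=u_\rho+\sum_ja_{j\rho}e_j$ for the rays of both fans. Denote the corresponding coordinates on $\A^\nu$ by $p_j$ and $x_\rho$, and let $G$ be the kernel of $\gm^\nu\to(N\oplus\Z^c)\otimes\gm$. The last $c$ coordinates of each vector of $\nu$ add up to $1$, so $G$ acts with trivial determinant. Homogenizing the $w_j$ gives a $G$-invariant function $W=\sum_jp_jw_j$. It has weight one for an additional group $\gm$ that scales the $p_j$.

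For a $\gm$-stable open substack $\cV\subset[\A^\nu/G]$, let $\op{MF}(\cV)$ be the idempotent completion of the absolute derived dg category of $\gm$-equivariant factorizations of $W$. The support of an object is the complement of the largest $\gm$-stable open substack on which it vanishes. The total space $\cV_i$ of $\bigoplus_j\cO(-D_j)$ over $\cX_{\Sigma_i}$ is such an open substack. Its fan consists of the cones
\[
\bar\sigma=\op{Cone}(e_1,\dots,e_c,\ \bar u_\rho\mid\rho\in\sigma(1)),\qquad\sigma\in\Sigma_i,
\]
and their faces. We use three known results.

\begin{itemize}
\item[(F1)] \emph{Supports} (see \cite{EP} and \cite[Section 3]{FK18}). Every object is supported in the critical locus of $W$. A semi-invariant function acts nilpotently on an object exactly when it vanishes on the support. An object supported on a disjoint union of two invariant closed sets splits accordingly. If $Y\subset\cV\subset\cV'$ and $Y$ is invariant and closed in $\cV'$, then restriction identifies the subcategories of $\op{MF}(\cV')$ and $\op{MF}(\cV)$ supported on $Y$.

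\item[(F2)] \emph{Kn\"orrer periodicity} (\cite{Isik,Ship}, \cite[Proposition 4.8]{Hir}). There is an equivalence $\dbcoh{\cZ_i}\cong\op{MF}(\cV_i)$ that commutes with restriction to open substacks of $\cX_{\Sigma_i}$. It identifies $\op{Perf}\cZ_i$ with the objects supported on the zero section \cite[Lemma 3.6]{FK18}.

\item[(F3)] \emph{Wall crossing} (\cite[Theorem 3.5.2 and Section 5]{BFK}; see also \cite{HW,HL}). Let $\cV_\pm$ be the semistable quotient stacks for adjacent chambers of the secondary fan of $\nu$. Since $G$ acts with trivial determinant, there are an open substack $\cV\supset\cV_+\cup\cV_-$ and a full subcategory of $\op{MF}(\cV)$, stable under twisting by characters of the additional $\gm$, that restricts by equivalences to $\op{MF}(\cV_+)$ and $\op{MF}(\cV_-)$.
\end{itemize}

\subsection{The equivalence}

\begin{theorem}\label{thm:all}
Assume, for $i=1,2$, that every connected component of $\cZ_i$ meets $\cX_{\Sigma_1\cap\Sigma_2}$, and that every cone of $\Sigma_i$ whose orbit meets the singular locus of $\cZ_i$ is flat or belongs to $\Sigma_1\cap\Sigma_2$. Then $\dbcoh{\cZ_1}\cong\dbcoh{\cZ_2}$.
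\end{theorem}

\begin{proof}
Let $\psi_i$ be a convex function whose domains of linearity are the maximal cones of $\Sigma_i$. Give $e_j$ the height $0$. Give $\bar u_\rho$ the height $\psi_i(u_\rho)$ if $\rho\in\Sigma_i(1)$, and $\psi_i(u_\rho)+1$ otherwise. For a maximal cone $\sigma\in\Sigma_i$, the linear function $(\psi_i|_\sigma,0)$ shows that $\bar\sigma$ is a cell of the resulting subdivision. A small generic perturbation therefore gives a regular triangulation of $\nu$ containing every $\bar\sigma$.

Let $\overline\cV_i\supset\cV_i$ be the corresponding quotient stack. As $\Sigma_i$ is complete, the $\bar\sigma$ are the only cones of the triangulation containing all of $e_1,\dots,e_c$. Hence the zero section $Y_i$ of $\cV_i$ is the locus $\{p_1=\dots=p_c=0\}$ in $\overline\cV_i$, and is closed there. By (F1) and (F2), the subcategory $\cP_i\subset\op{MF}(\overline\cV_i)$ of objects supported on $Y_i$ is equivalent to $\op{Perf}\cZ_i$.

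Let $\cV_0$ be the common part of $\cV_1$ and $\cV_2$ over $\cX_{\Sigma_1\cap\Sigma_2}$. By Lemma~\ref{lem:segment}, we can pass from $\overline\cV_1$ to $\overline\cV_2$ by wall crossings between stacks that all contain $\cV_0$. Then (F3) gives an equivalence
\[
\Phi\colon\op{MF}(\overline\cV_1)\longrightarrow\op{MF}(\overline\cV_2).
\]
It is a composite of restriction functors and their inverses. So it commutes with restriction to $\cV_0$ and with multiplication by $G$-invariant monomials.

Let $E\in\cP_1$. We claim that the support of $\Phi E$ meets $\cV_2$ only in $Y_2$. Suppose that it contains a point $q\in\cV_2$ with $p_j(q)\ne0$, lying over the orbit of $\sigma\in\Sigma_2$. Since $q$ is a critical point of $W$, it lies over a singular point of $\cZ_2$. The cone $\sigma$ cannot belong to both fans, because $\Phi E$ and $E$ agree on $\cV_0$. So $\sigma$ is flat. For sufficiently divisible $k$, the $G$-invariant monomial
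\[
p_j^k\prod_\rho x_\rho^{k(\langle m_j,u_\rho\rangle+a_{j\rho})}
\]
is nonzero at $q$. But it vanishes on $Y_1$, so it acts nilpotently on $E$ and hence on $\Phi E$. This contradicts (F1) and proves the claim.

The support of $\Phi E$ thus lies in the disjoint union of the closed sets $Y_2$ and $\overline\cV_2\setminus\cV_2$. Write $\Phi E=F'\oplus F''$ accordingly. Now let $E$ correspond to a line bundle on a connected component of $\cZ_1$. Then $E$ is indecomposable and its restriction to $\cV_0$ is nonzero. Since $F''$ vanishes on $\cV_0$, we get $F'\ne0$ and therefore $F''=0$. These line bundles generate $\cP_1$ as a thick subcategory, so $\Phi(\cP_1)\subset\cP_2$.

By symmetry $\Phi^{-1}(\cP_2)\subset\cP_1$. We obtain a dg equivalence $\op{Perf}\cZ_1\cong\op{Perf}\cZ_2$, and hence an equivalence $\D(\cZ_1)\cong\D(\cZ_2)$. Lemma~\ref{lem:bounded} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
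For $n=1$ the two fans are equal. For $n\ge2$, the groups $H^0$ and $H^1$ of the canonical bundle of $\cX_{\Sigma_i}$ vanish, so $\cZ_{w,\Sigma_i}$ is connected. It meets the torus because $w$ is not a monomial. Apply Theorem~\ref{thm:all} with $c=1$.
\end{proof}

\begin{remark}\label{rem:smooth}
On a smooth proper Deligne-Mumford stack, a bounded coherent complex has only finitely many nonzero self-extension groups. This fails for the structure sheaf of a singular point. Hence, when one of the $\cZ_i$ is smooth, the hypothesis on singularities in Theorem~\ref{thm:all} is necessary as well as sufficient.
\end{remark}

\section{Applications and Examples}\label{sec:ex}

\subsection{Counterexamples of dimension at least four}
We return to Example~\ref{ex:main}. Let $u_0,\dots,u_n$, with $\sum_j u_j=0$, be the generators of the fan $\Sigma_1$ of $\PP^n$. The fan $\Sigma_2$ of $X_2$ has the two further generators $-u_0,-u_1$. A maximal cone of $\Sigma_2$ is spanned by one of $\pm u_0$, one of $\pm u_1$, and all but one of $u_2,\dots,u_n$. Let $z_0,z_1$ be the two new variables, $E_0,E_1$ their divisors, and $H$ the hyperplane class of $\PP^{n-2}$. Then $\PP^n\setminus L=X_2\setminus(E_0\cup E_1)$.

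The nef cone of $X_2$ is generated by $H$, $H+E_0$ and $H+E_1$. So
\[
-K_{X_2}=(n-3)H+2(H+E_0)+2(H+E_1)
\]
is ample for $n\ge4$, and hence very ample. Its sections are the polynomials
\[
w=\sum_{i,j=0}^2x_0^iz_0^{2-i}x_1^jz_1^{2-j}f_{ij}(y).
\]
For general $f_{ij}$, the hypersurface $Z_2$ is smooth and irreducible by Bertini's theorem. The set $\Xi$ then consists of the lattice points of a reflexive polytope, so the hypotheses of \cite[Theorem 2.7]{DFK} hold.

To rule out non-toric constructions as well, define a \newterm{crepant partial resolution} of a normal Gorenstein variety $Z$ to be a proper birational morphism $\pi\colon\cY\to Z$ with $K_\cY=\pi^*K_Z$. Here $\cY$ is a normal Deligne-Mumford stack with trivial generic stabilizer whose coarse space is a variety.

\begin{theorem}\label{thm:counter}
Let $n\ge5$ and let the $f_{ij}$ be general. For $i=1,2$, let $\cY_i$ be a toric partial resolution or a crepant partial resolution of $Z_i$. Then $\cY_1$ is singular and $\cY_2=Z_2$. In particular, $\dbcoh{\cY_1}\not\cong\dbcoh{\cY_2}$.
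\end{theorem}

\begin{proof}
The hypersurface $Z_1$ is smooth outside $L$ and has multiplicity $n-3\ge2$ at a general point of $L$. By Remark~\ref{rem:smooth} it suffices to prove the first assertion.

Consider toric partial resolutions first. Since $X_2$ is smooth and Fano, the nonzero lattice points of $\Delta^\circ$ are exactly the generators of $\Sigma_2$. So $\Sigma_2$ has no proper admissible refinement. Every admissible refinement of $\Sigma_1$ contains $\op{Cone}(u_2,\dots,u_n)$. It therefore leaves $Z_1$ unchanged near the open orbit of $L$, where $Z_1$ is singular.

For the general case, we show that $Z_1$ is factorial and that it is terminal away from two points. It is normal, as its singular locus $L$ has codimension $n-2\ge3$. By the Grothendieck-Lefschetz theorem, $\op{Pic}Z_2$ is generated by $H,E_0,E_1$. Since $Z_1\setminus L$ is open in $Z_2$, the group $\op{Cl}Z_1=\op{Pic}(Z_1\setminus L)$ is generated by the hyperplane class. Thus $Z_1$ is locally factorial.

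Let $Z_1'$ be $Z_1$ without the two coordinate points of $L$. The strict transform of $Z_1$ in the blowup of $\PP^n$ along $L$ meets the exceptional divisor in $\{x_0^2x_1^2f_{22}(y)=0\}$. Over $Z_1'$ this is smooth and irreducible. The blowup therefore resolves $Z_1'$ with one exceptional divisor, of discrepancy $(n-2)-(n-3)=1$. So $Z_1'$ is terminal.

It is now enough to show that a crepant partial resolution $\cY\to Z$ is an isomorphism when $Z$ is $Z_1'$ or $Z_2$. Let $Y$ be the coarse space. The divisor $K_\cY$ is the pullback of $K_Y+\sum_D(1-1/e_D)D$, where $e_D$ is the order of the generic stabilizer along the prime divisor $D$. Crepancy implies that $e_D=1$ for non-exceptional $D$, and that exceptional divisors of $Y\to Z$ have nonpositive discrepancy. As $Z$ is terminal, there are no exceptional divisors. As $Z$ is locally factorial, the exceptional locus has pure codimension one \cite[21.12.12]{EGA}, and so $Y=Z$.

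\'Etale locally on $Z$, the stack $\cY$ is $[V/F]$, where $F$ is a finite group, $V$ is normal, and $V\to V/F$ is \'etale in codimension one. Purity of the branch locus holds for regular local rings of dimension at least two and for complete intersections of dimension at least three \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}. Hence $V\to V/F$ is \'etale, $F$ acts freely, and $\cY=Z$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 2.7]{DFK} infers that the anti-canonical class of a star subdivision is nef from the fact that the convex hull of its generators has a unique interior lattice point. This is the step that fails. In our example the star subdivision of $\Sigma_1$ is the blowup of $\PP^n$ at the two coordinate points of $L$. Its anti-canonical class has degree $(n+1)-2(n-1)=3-n$ on the strict transform of $L$. For $n=4$ the hypersurface is smooth along this curve, and Proposition~\ref{prop:convex} flops it to $Z_2$. Resolutions of quintics in this blowup of $\PP^4$ appear in \cite[Section 3]{Fre1}.
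\end{remark}

\subsection{Equivalences of mirror constructions}
Artebani, Comparin and Guilbot \cite{ACG} call polytopes $\Delta_1\subset\Delta_2$ a \newterm{good pair} if $\Delta_1$ and $\Delta_2^\circ$ are lattice polytopes whose only interior lattice point is the origin. The associated mirror is a general hypersurface with Newton polytope $\Delta_2^\circ$ in the toric variety of the fan over the faces of $\Delta_1$. Changing $\Delta_1$ thus changes only the ambient space of the mirror. Our results determine when the comparison of these mirrors proposed in \cite[Subsection 3.4]{DFK} holds.

\begin{corollary}
If $n\le4$, the mirrors of any two good pairs $(\Delta_1,\Delta_2)$ and $(\Delta_1',\Delta_2)$ of dimension $n$ have derived equivalent toric partial resolutions. This holds for every equation with Newton polytope $\Delta_2^\circ$. For each $n\ge5$ there are two such pairs of reflexive polytopes whose general mirrors have no derived equivalent crepant partial resolutions.
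\end{corollary}

\begin{proof}
Both fans are complete and admissible, so the first two statements follow from Theorem~\ref{thm:low}. For the last, let $\Delta_1$ and $\Delta_1'=\Delta_2$ be the convex hulls of the generators of the fans of $\PP^n$ and $X_2$, and apply Theorem~\ref{thm:counter}.
\end{proof}

\end{document}
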